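\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
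\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ipp}{\langle\cdot,\cdot\rangle}
\newcommand{\cyc}{\mathop{\text{\Large$\mathfrak S$}}\nolimits_{XYZ}}

\begin{document}

\title[Cyclic homogeneous manifolds in arbitrary dimension]{The structure of cyclic homogeneous Riemannian manifolds in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cyclic homogeneous Riemannian manifolds have been classified in dimension at most four, in the case of trivial isotropy, and among nilmanifolds. We determine the simply-connected ones in every dimension, with no assumption on the transitive group or on the reductive decomposition. All of them come from one explicit construction, whose main ingredients are a reductive Lie algebra, an involution of its compact part and a self-adjoint representation. We deduce that a compact cyclic homogeneous Riemannian manifold has naturally reductive universal covering, and we list the five-dimensional spaces.
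\end{abstract}
\maketitle

\section{Introduction}

Among the types of homogeneous structures introduced by Tricerri and Vanhecke \cite{TV}, the type $\mathcal S_3$ corresponds to naturally reductive spaces, for which there is a structure theory in all dimensions \cite{Gor,Sto}. This paper gives such a theory for the complementary type $\mathcal S_1\oplus\mathcal S_2$.

Following Gadea, Gonz\'alez-D\'avila and Oubi\~na \cite{GGO}, we call $(M,g)$ a \emph{cyclic} homogeneous Riemannian manifold when it can be written as $G/K$, with a reductive decomposition $\fg=\fk\oplus\fm$, in such a way that the inner product induced on $\fm$ satisfies
\begin{equation}\label{cyclic}
\cyc\ip{[X,Y]_\fm}{Z}=0,\qquad X,Y,Z\in\fm.
\end{equation}
It is \emph{traceless cyclic} if $G$ can also be taken unimodular. These conditions correspond to the types $\mathcal S_1\oplus\mathcal S_2$ and $\mathcal S_2$. The second one singles out the homogeneous spin manifolds whose Dirac operator has the same expression as on a symmetric space \cite{GGOspin}.

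In dimension $n\leqslant4$, the simply-connected traceless cyclic spaces were found by Kowalski and Tricerri \cite{KT}, and the remaining cyclic ones in \cite[Theorems 7.1 and 7.3]{GGO}. The results we know of in higher dimensions concern special classes. The case of trivial isotropy was studied by Bieszk \cite{Bie} and in \cite{GGOgroups}, and was settled by Abid, Benayadi, Boucetta, El Ouali and Lebzioui \cite{ABBEL}. For $G$ semisimple and $\fm$ orthogonal to $\fk$ with respect to the Killing form, it is shown in \cite{GGO,GGOspin} that compact groups give only symmetric pairs, and many noncompact examples are constructed there. Recently, Wang, Yan and Zhang \cite{WYZ} determined the cyclic nilmanifolds and proved that they are naturally reductive.

Our purpose is to remove all these restrictions. We start from a reductive Lie algebra $\fl=\fk\oplus\fq\oplus\fp$, where $(\fk\oplus\fq)\oplus\fp$ is a Cartan decomposition and $(\fk\oplus\fq,\fk)$ is a symmetric pair, and from an $\fl$-module $\fu$. We then extend $\fl\ltimes\fu$ by cocycles of the form $\ip{[W,\cdot]}{\cdot}$, with $W$ central in $\fk$. The main result (Theorem \ref{main}) states that this construction gives exactly the simply-connected cyclic homogeneous Riemannian manifolds.

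Some of the ingredients are known. The metrics of Definition \ref{standard} with $\fl$ semisimple, $\fu=0$ and $\Lambda=0$ are essentially those of \cite[Proposition 3.3]{GGOspin}, and examples with $\Lambda\ne0$ appear in \cite[Section 9]{GGO}. For nilmanifolds, the identity \eqref{basic}, the alternation argument in Lemma \ref{unique} and the complement \eqref{complement} are in \cite{WYZ}, which builds on Gordon's work \cite{Gor}. The plan of describing a whole class as extensions of simpler spaces is modelled on Storm's treatment of naturally reductive spaces \cite{Sto}.

Section \ref{prelim} contains the algebraic tools, and Section \ref{construction} the construction. In Section \ref{compact} we treat compact Lie algebras with an arbitrary reductive complement. In Section \ref{nilradical} we divide out the invariant Killing fields and show that the orthogonal complement of the nilradical is then a reductive subalgebra. Section \ref{cartan} contains the key step: this subalgebra has a Cartan decomposition compatible with both $\fm$ and the metric.

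In Section \ref{classification} we prove the main theorem and extend the natural reductivity theorem of \cite{WYZ} to a class which includes the compact case (Corollary \ref{natred}). Section \ref{five} gives the list in dimension five (Theorem \ref{dimfive}).

\section{Preliminaries}\label{prelim}

Lie algebras are real and finite-dimensional. A Lie algebra is \emph{compact} if it has an invariant inner product. We write $\fz(\fh)$ and $B_\fh$ for the centre and the Killing form of $\fh$. When an element $X$ is regarded as an operator, $\ad_X$ is meant.

\begin{definition}
A \emph{cyclic triple} $(\fg,\fk,\fm)$ consists of a Lie algebra $\fg=\fk\oplus\fm$, where $\fk$ is a compact subalgebra and $[\fk,\fm]\subset\fm$, and a $\fk$-invariant inner product on $\fm$ satisfying \eqref{cyclic}. It is \emph{effective} if $\fk$ acts faithfully on $\fm$.
\end{definition}

A cyclic homogeneous Riemannian manifold gives an effective cyclic triple. Conversely, given a cyclic triple, let $G$ be the simply-connected group of $\fg$ and $K$ the connected subgroup with Lie algebra $\fk$. If $K$ is closed, then $G/K$ is a simply-connected cyclic homogeneous Riemannian manifold, which we call the \emph{associated manifold}.

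Let $\pi\colon\fg\to\fk$ be the projection along $\fm$; it is $\fk$-equivariant. We extend $\ipp$ to a positive semidefinite form on $\fg$ with kernel $\fk$. Orthogonality and symmetry refer to this form unless another one is named. For $X,Y,Z\in\fg$ one has
\[
\ip{[X,Y]}{Z}=\ip{[X_\fm,Y_\fm]}{Z_\fm}+\ip{[\pi X,Y]}{Z}+\ip{[\pi Y,Z]}{X}.
\]
Hence \eqref{cyclic} is equivalent to
\begin{equation}\label{basic}
\cyc\ip{[X,Y]}{Z}=2\cyc\ip{[\pi X,Y]}{Z},\qquad X,Y,Z\in\fg.
\end{equation}
Every subalgebra $\fh\supset\fk$ gives a cyclic triple $(\fh,\fk,\fh\cap\fm)$.

\begin{lemma}\label{unique}
Let $E\subset\fg$ be a $\fk$-submodule with $E\cap\fk=0$, and let $f\colon E\to\fk$ be an equivariant linear map with $\cyc\ip{[fX,Y]}{Z}=0$ on $E$. Then $[f(E),E]=0$, $f(E)\subset\fz(\fk)$ and $f([\fk,E])=0$.
\end{lemma}

\begin{proof}
Taking $Y,Z\in\ker f$, we see that $f(E)$ acts trivially on $\ker f$. Let $E_1$ be the orthogonal complement of $\ker f$ in $E$. For $X,Y\in E_1$ we have $f[fX,Y]=[fX,fY]$, so $[fX,Y]=-[fY,X]$. Thus $\ip{[fX,Y]}{Z}$ is alternating on $E_1$, and it vanishes because its cyclic sum does. This proves that $[f(E),E]=0$. It follows that $f(E)$ is an abelian ideal of the compact algebra $\fk$, so it is central. The last assertion follows by equivariance.
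\end{proof}

We shall use the following contraction of \eqref{basic} several times.

\begin{lemma}\label{trace}
Let $E\subset\fg$ be a $\fk$-submodule with an auxiliary $\fk$-invariant inner product $(\cdot,\cdot)$, and let $\{e_\alpha\}$ be a $(\cdot,\cdot)$-orthonormal basis. For $W\in\fk$ put
\[
\Gamma_E(W)=\sum_\alpha[e_\alpha,[W,e_\alpha]],\qquad N_E(W)=\sum_\alpha[\pi e_\alpha,[W,e_\alpha]]\in E.
\]
Then, for $Z\in\fg$ and $Y\in E$,
\begin{align}
\ip{\Gamma_E(W)-4N_E(W)}{Z}&=2\sum_\alpha\ip{[\pi Z-Z,e_\alpha]}{[W,e_\alpha]},\label{T1}\\
(N_E(W),Y)&=-B_\fk(W,\pi Y).\label{T2}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{basic} to $(e_\alpha,[W,e_\alpha],Z)$ and sum over $\alpha$. The tensor $\sum e_\alpha\otimes[W,e_\alpha]$ is skew-symmetric, so we get
\[
\ip{\Gamma_E(W)}{Z}+2\sum_\alpha\ip{[Z,e_\alpha]}{[W,e_\alpha]}
=4\ip{N_E(W)}{Z}+2\sum_\alpha\ip{[\pi Z,e_\alpha]}{[W,e_\alpha]}.
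\]
This is \eqref{T1}. Next, $(N_E(W),Y)$ is the trace of the endomorphism $e\mapsto[W,[\pi e,Y]]$ of $E$. This map factors through $\fk$, so its trace is that of the endomorphism $V\mapsto\pi[W,[V,Y]]=-[W,[\pi Y,V]]$ of $\fk$.
\end{proof}

We also need some standard facts (see \cite[Chapters V, VI and VIII]{Hel}). If $\fh\oplus\fp$ is a Cartan decomposition of a noncompact simple Lie algebra, then $\fh$ acts faithfully and irreducibly on $\fp$, and $\dim\fz(\fh)\leqslant1$. In particular, a nonzero ideal of $\fh$ annihilates no nonzero vector of $\fp$. The elements of $\fp$ have real eigenvalues in every finite-dimensional representation. The Cartan involutions form a symmetric space of noncompact type, on which every compact group of automorphisms has a fixed point.

\section{Standard triples and their extensions}\label{construction}

\begin{definition}\label{standard}
Consider the following data, in which any of the spaces may be zero.
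\begin{enumerate}
\item[(S1)] A reductive Lie algebra $\fl=\fk\oplus\fq\oplus\fp$ such that
\[
[\fk,\fk]+[\fq,\fq]\subset\fk,\quad[\fk,\fq]\subset\fq,\quad[\fk+\fq,\fp]\subset\fp,\quad[\fp,\fp]\subset\fk+\fq,
\]
and an invariant symmetric bilinear form $b$ on $\fl$ which makes the three summands orthogonal, is negative definite on $\fk+\fq$ and is positive definite on $\fp$.
\item[(S2)] A $b$-symmetric endomorphism $\Lambda$ of $\fp$ which commutes with $\fk$, anticommutes with $\fq$ and satisfies $1+\Lambda>0$.
\item[(S3)] An $\fl$-module $\fu$ with an inner product, on which $\fk$ acts skew-symmetrically, $\fq$ acts trivially and $\fp$ acts symmetrically.
\end{enumerate}
The corresponding \emph{standard triple} is $(\fg_0,\fk,\fm_0)$, where $\fg_0=\fl\ltimes\fu$, with $\fu$ abelian, and $\fm_0=\fq\oplus\fp\oplus\fu$ carries the inner product
\[
\ipp=-2b|_{\fq\times\fq}+b((1+\Lambda)\,\cdot,\cdot)|_{\fp\times\fp}+\ipp_\fu .
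\]
\end{definition}

\begin{lemma}
A standard triple is cyclic.
\end{lemma}

\begin{proof}
Up to order, only arguments in $\fp\times\fu\times\fu$ or in $\fq\times\fp\times\fp$ give nonzero terms in \eqref{cyclic}. In the first case the sum vanishes by (S3). In the second it equals
\[
b\big(((1+\Lambda)\ad_X+\ad_X(1+\Lambda))Y,Z\big)-2b([X,Y],Z),
\]
which vanishes by (S2).
\end{proof}

For $W\in\fz(\fk)$, put $\omega_W(X,Y)=\ip{[W,X]}{Y}$.

\begin{definition}
Let $W\in\fz(\fk)$ and let $\chi$ be a linear form on $\fg_0$ vanishing on $\fk+\fq+[\fl,\fl]+\fu$. The pair $(\chi,W)$ is \emph{admissible} if the following conditions hold:
\begin{enumerate}
\item[(E1)] $WX+XW=\chi(X)W$ on $\fu$, for all $X\in\fp$;
\item[(E2)] if $\chi=0$, then $3[W,X]+\Lambda(WX+XW)=0$ on $\fp$, for all $X\in\fq$;
\item[(E3)] if $\chi\neq0$, then $W\in\fz(\fl)$.
\end{enumerate}
\end{definition}

For fixed $\chi$, these conditions are linear in $W$.

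\begin{lemma}\label{cocycle}
For $\chi$ and $W$ as above, the pair $(\chi,W)$ is admissible if and only if
\begin{equation}\label{closed}
\cyc\omega_W([X,Y],Z)=\cyc\chi(X)\omega_W(Y,Z),\qquad X,Y,Z\in\fg_0.
\end{equation}
\end{lemma}

\begin{proof}
The form $\omega_W$ is $\fk$-invariant, $\omega_W(\fk,\cdot)=0$, and $\fq,\fp,\fu$ are mutually $\omega_W$-orthogonal. So \eqref{closed} holds if an argument lies in $\fk$, or if one or three arguments lie in $\fu$ and the others in $\fl$. With two arguments in $\fu$ it is (E1). It remains to take all arguments in $\fl$.

If $\chi\ne0$, choose $X\in\fz(\fl)$ with $\chi(X)\ne0$. Then \eqref{closed} forces $\omega_W$ to vanish on $\fl$. This condition is also sufficient, and it is equivalent to (E3). If $\chi=0$, the only nontrivial case is $X\in\fq$, $Y,Z\in\fp$. The left-hand side is then $b(DY,Z)$, where
\[
D=[(1+\Lambda)W,X]+2[W,X]=3[W,X]+\Lambda(WX+XW).\qedhere
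\]
\end{proof}

\begin{definition}\label{extension}
The \emph{extension} of a standard triple by admissible pairs $(\chi_s,W_s)$, $1\leqslant s\leqslant d$, where $d\geqslant0$, is the triple $(\fg,\fk,\fm)$ defined as follows. The space $\fg=\fg_0\oplus\R Z_1\oplus\dots\oplus\R Z_d$ has the brackets
\[
[X,Y]=[X,Y]_{\fg_0}+2\sum_s\omega_{W_s}(X,Y)Z_s,\quad[X,Z_s]=\chi_s(X)Z_s,\quad[Z_s,Z_t]=0,
\]
for $X,Y\in\fg_0$. The complement is the orthogonal sum
\begin{equation}\label{complement}
\fm=\fm_0\oplus\R(Z_1-W_1)\oplus\dots\oplus\R(Z_d-W_d),
\end{equation}
where each $Z_s-W_s$ has length one.
\end{definition}

\begin{proposition}\label{sufficient}
Every extension of a standard triple is a cyclic triple. Its Lie algebra is unimodular if and only if
\begin{equation}\label{traceless}
\tr_\fu X+\chi_1(X)+\dots+\chi_d(X)=0,\qquad X\in\fp.
\end{equation}
\end{proposition}

\begin{proof}
The Jacobi identity follows from \eqref{closed} and $\chi_s([\fg_0,\fg_0])=0$. Since $\fk$ centralizes $Z_s$ and $W_s$, the complement and its inner product are $\fk$-invariant. Note that $\pi Z_s=W_s$.

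We check \eqref{basic}. It holds on $\fg_0$. Let $X,Y\in\fg_0$. On $(X,Y,Z_s)$ both sides equal $2\omega_{W_s}(X,Y)$. On $(X,Z_s,Z_t)$ the left-hand side is $(\chi_s(X)-\chi_t(X))\delta_{st}=0$, and the right-hand side is zero. On $(Z_r,Z_s,Z_t)$ all terms vanish.

Finally, $\tr\ad_X$ vanishes on $\fk+\fq+\fu$ and on each $Z_s$, and on $\fp$ it is the left-hand side of \eqref{traceless}.
\end{proof}

\begin{remark}
The extensions of $S^2$, $\R^2$ and $H^2$ by one pair $(0,W)$, $W\ne0$, are the spaces of \cite[Theorem 7.1 (A3)]{GGO}. The space $\R\ltimes H_3$ of \cite[Theorem 7.3 (B3)]{GGO}, where $H_3$ is the Heisenberg group, comes from a pair with $\chi\ne0$. For an example with $\Lambda\neq0$ and $d=1$, let $\fl=\mathfrak{su}(2,1)$ and let $\fk$ be a compact Cartan subalgebra. On $\fp=\mathbb C^2$, the operators $\Lambda=\mathrm{diag}(\rho,-\rho)$, $0<\rho<1$, and $W=\mathrm i\,\mathrm{diag}(3-\rho,3+\rho)$ satisfy (S2) and (E2).
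\end{remark}

\section{Cyclic triples with compact Lie algebra}\label{compact}

When $\fm$ is the Killing-orthogonal complement of $\fk$, the next lemma is in \cite[Section 3]{GGOspin}. We show that no other complement can occur.

\begin{lemma}\label{semisimple}
If $(\fh,\fk,\fm)$ is a cyclic triple with $\fh$ compact and semisimple, then $B_\fh(\fk,\fm)=0$, $[\fm,\fm]\subset\fk$ and $[\fk,\fm]=\fm$.
\end{lemma}

\begin{proof}
Put $(\cdot,\cdot)=-B_\fh$ and write $\fh=\bigoplus_{y\geqslant0}E_y$, where $\ip{Y}{\cdot}=y(Y,\cdot)$ for $Y\in E_y$. Each $E_y$ is $\fk$-invariant, and $E_0=\fk$. Fix $X\in E_x$ with $x>0$, and put $W=\pi X$. Let $s_y(Y)=\sum_\alpha([Y,e_\alpha],[W,e_\alpha])$, where $\{e_\alpha\}$ is a $(\cdot,\cdot)$-orthonormal basis of $E_y$. Since $(\Gamma_{E_y}(W),X)=s_y(X)$, Lemma \ref{trace} gives
\[
(x+2y)s_y(X)=2y\,s_y(W)-4x\,\delta_{xy}B_\fk(W,W).
\]
Here $s_y(W)\geqslant0$ and $B_\fk(W,W)\leqslant0$, while $\sum_ys_y(X)=(X,W)=0$. Hence $s_y(W)=0$ for all $y>0$, and $B_\fk(W,W)=0$. So $W$ is central in $\fh$, that is, $W=0$. We conclude that $\fm=\bigoplus_{y>0}E_y$.

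For $X\in E_x$, $Y\in E_y$, $Z\in E_z$ with $x,y,z>0$, condition \eqref{cyclic} now reads $(x+y+z)([X,Y],Z)=0$. Thus $[\fm,\fm]\subset\fk$. If $X\in\fm$ centralizes $\fk$, then $([X,\fm],\fk)=0$, so $X$ is central and $X=0$.
\end{proof}

\begin{proposition}\label{pcompact}
Let $(\fh,\fk,\fm)$ be a cyclic triple with $\fh$ compact. Put $\ft=\{C-\pi C:C\in\fz(\fh)\}$, and let $\ff$ be the orthogonal complement of $\ft$ in $\fm$. Then:
\begin{enumerate}
\item[{\rm(i)}] $\ft$ is central in the subalgebra $\fk\oplus\ft=\fk+\fz(\fh)$, and $[\fk,\ff]=\ff$;
\item[{\rm(ii)}] the map $\sigma$ equal to $1$ on $\fk\oplus\ft$ and to $-1$ on $\ff$ is an automorphism of $\fh$;
\item[{\rm(iii)}] for each simple ideal $\fj$ of $\fh$ there is $c_\fj>0$ such that $\ip XY=-c_\fj B_\fh(X,Y)$ for $X\in\ff$, $Y\in\fj$.
\end{enumerate}
\end{proposition}

\begin{proof}
By equivariance, $\pi(\fz(\fh))\subset\fz(\fk)$, so $\ft$ is central in $\fk+\fz(\fh)$. The images of $\fk$ and $\ff$ in $\fh/\fz(\fh)$ define a cyclic triple. Applying Lemma \ref{semisimple} to it gives (ii) and the rest of (i). By the decomposition of a compact semisimple symmetric pair into irreducible ones, $\ff$ is the sum of the distinct nonzero spaces $\ff\cap(\fj+\sigma\fj)$, and these are irreducible, pairwise inequivalent $\fk$-modules. As $\ff$ is orthogonal to $\fk\oplus\ft$ for both forms, (iii) follows from Schur's lemma.
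\end{proof}

\section{Reduced triples and their nilradicals}\label{nilradical}

For an effective cyclic triple $(\fg,\fk,\fm)$, put
\[
\fe=\{T\in\fm:\ad_T\text{ is skew-symmetric on }\fg\}.
\]
On the associated manifold, this is the space of $G$-invariant Killing fields. We call the triple \emph{reduced} if it is effective and $\fe=0$. If $C\in\fz(\fg)$, then $C-\pi C\in\fe$. Hence a reduced triple has $\fz(\fg)=0$.

\begin{proposition}\label{reduction}
Let $(\fg,\fk,\fm)$ be an effective cyclic triple. Then $[\fe,\fk+\fe]=0$, $[\fe,\fm]\subset\fm$ and
\begin{equation}\label{killing}
\ip{[X,Y]}{T}=-2\ip{[T,X]}{Y},\qquad T\in\fe,\quad X,Y\in\fg.
\end{equation}
Let $\bar\fm$ be the orthogonal complement of $\fe$ in $\fm$, and let $\mathfrak i$ be the centralizer of $\bar\fm$ in $\fk\oplus\fe$. Then $\bar\fg=\fg/\mathfrak i$, $\bar\fk=(\fk\oplus\fe)/\mathfrak i$ and $\bar\fm$ form a reduced cyclic triple.
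\end{proposition}

\begin{proof}
For $T\in\fe$, the map $\ad_T$ preserves the kernel $\fk$ of $\ipp$, so $[T,\fk]\subset\fk\cap\fm=0$. Now \eqref{killing} follows from \eqref{cyclic}. The skew-symmetric derivation $\ad_T$ annihilates the trilinear form on the left of \eqref{basic}, and hence the one on the right. This says that $\cyc\ip{[\pi[T,X],Y]}{Z}=0$. Lemma \ref{unique}, with $E=\fm$, and effectiveness give $[T,\fm]\subset\fm$. Taking $X=T'\in\fe$ in \eqref{killing}, we get $3\ip{[T,T']}{Y}=0$, so $[T,T']=0$.

Therefore $\fk\oplus\fe$ preserves $\bar\fm$, the subspace $\mathfrak i$ is an ideal of $\fg$, and $(\bar\fg,\bar\fk,\bar\fm)$ is an effective cyclic triple. Suppose that $X\in\bar\fm$ acts skew-symmetrically on $\bar\fg$. Then $[\fe,X]=0$, so $[X,\fg]\perp\fe$ by \eqref{killing}. It follows that $X$ acts skew-symmetrically on $\fg$, and $X\in\fe\cap\bar\fm=0$.
\end{proof}

From here until the end of the proof of Proposition \ref{reduced}, $(\fg,\fk,\fm)$ is a reduced cyclic triple and $\fn$ is the largest nilpotent ideal of $\fg$. An element of $\fn\cap\fk$ acts both nilpotently and semisimply, so $\fn\cap\fk=0$. Hence $\fg=\fl\oplus\fn$, where $\fl=\fn^\perp$ is $\fk$-invariant and contains $\fk$.

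\begin{proposition}\label{pnil}
Let $\fu$ be the orthogonal complement of $[\fn,\fn]$ in $\fn$. Then:
\begin{enumerate}
\item[{\rm(i)}] $\fl$ is a reductive subalgebra, and $\fl\cap\fm$ acts symmetrically on $\fn$;
\item[{\rm(ii)}] $[\fn,[\fn,\fn]]=0$, $\fu\subset\fm$ and $[\fl,\fu]\subset\fu$;
\item[{\rm(iii)}] $[\fn,\fn]$ has an orthonormal basis $\{Z_s\}$ with $[X,Z_s]=\chi_s(X)Z_s$ for $X\in\fl$, where each $\chi_s$ is nonzero and vanishes on $\fk$. The elements $W_s=\pi Z_s$ are linearly independent and central in $\fl$, and
\[
[X,Y]=2\sum_s\ip{[W_s,X]}{Y}Z_s,\qquad X,Y\in\fu.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fb$ be an abelian ideal of $\fg$. By \eqref{basic} and Lemma \ref{unique}, $[\pi\fb,\fb]=0$ and $\pi\fb\subset\fz(\fk)$. Using \eqref{basic} with $X\in\fm$ and $Y,Z\in\fb$, we then see that $\fm$ acts symmetrically on $\fb$. As $\fk$ acts skew-symmetrically, $\fb$ is a completely reducible $\fg$-module. By Engel's theorem, $[\fn,\fb]=0$. If $\fn$ were $r$-step nilpotent with $r\geqslant3$, the penultimate nonzero term of its lower central series would be an abelian ideal of $\fg$ not centralized by $\fn$. So $[\fn,\fn]$ lies in $\fz=\fz(\fn)$.

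Let $\fv$ be the orthogonal complement of $\fz$ in $\fn$. From \eqref{basic} we get
\begin{equation}\label{zpart}
\ip{[X,Y]}{Z}=2\ip{[\pi Z,X]}{Y},\qquad X,Y\in\fl\oplus\fv,\quad Z\in\fz.
\end{equation}
Consequently $[\fl,\fv]\subset\fv$. Moreover, a vector of $\fv$ centralizing $\fk$ is central in $\fn$, so $\fv=[\fk,\fv]$. The left-hand side of \eqref{basic} vanishes on $\fv$, and Lemma \ref{unique} gives $\fv\subset\fm$. Now \eqref{cyclic} shows that $\fl\cap\fm$ acts symmetrically on $\fv$, and hence on $\fn$, and that $[\fl,\fl]\perp\fv$.

For $X,Y\in\fl$, write $[X,Y]=[X,Y]_\fl+c(X,Y)$ with $c(X,Y)\in\fz$. With the bracket $[\cdot,\cdot]_\fl$, the space $\fl$ is isomorphic to the reductive algebra $\fg/\fn$. Let $\fs_1$ be the kernel of its action on $\fz$, and $\fs_2$ a complementary ideal. Since $\pi\fz\subset\fs_1\cap\fk$, we have $[\pi\fz,\fs_2]\subset\fn\cap\fl=0$. So $c(\fs_2,\fl)=0$ by \eqref{zpart}. Then $\fs_2$ centralizes $\fs_1$ in $\fg$, and therefore it centralizes $c(X,Y)=[X,Y]-[X,Y]_\fl$ for $X,Y\in\fs_1$. This element is also centralized by $\fs_1$ and $\fn$, so it lies in $\fz(\fg)=0$. Thus $c=0$, which proves (i). By \eqref{zpart}, it also shows that $\pi\fz\subset\fz(\fl)$.

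It follows that, for $Z\in\fz$, we have $\pi Z=0$ if and only if $[\pi Z,\fv]=0$. By \eqref{zpart}, this means that $Z\perp[\fn,\fn]$. Hence $\fu\subset\fm$, and $[\fl,\fu]\subset\fu$ follows from (i). Further, $\pi$ embeds $[\fn,\fn]$ equivariantly into $\fz(\fk)$, so $\fk$ acts trivially on $[\fn,\fn]$. Then $\fl$ acts there as a Lie algebra of symmetric operators, which must commute. Choose an orthonormal basis $\{Z_s\}$ of common eigenvectors. The forms $\chi_s$ are nonzero because $\fz(\fg)=0$, and the last formula follows from \eqref{zpart} and $[\pi\fz,\fz]=0$.
\end{proof}

\section{Cartan decompositions of reduced triples}\label{cartan}

Put $B=B_\fl$, and denote by $\fl_i$ the noncompact simple ideals of $\fl$. Given a Cartan decomposition $\fl_i=\fh_i\oplus\fp_i$, let $\fd_i$ be $\fz(\fh_i)$ if this centre is nonzero, and $\fh_i$ otherwise.

\begin{lemma}\label{choice}
Each $\fl_i$ has a Cartan decomposition with the following properties:
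\begin{enumerate}
\item[{\rm(i)}] $\fh_i$ contains every element of $\fl_i$ which acts skew-symmetrically on $\fl_i$;
\item[{\rm(ii)}] if $\{X_a\}$ is a $(-B)$-orthonormal basis of $\fd_i$, then $\sum_a\ip{[Z,X_a]}{X_a}=0$ for all $Z\in\fp_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $B$ is negative definite on $\fk\cap\fl_i$, so $\ipp-\varepsilon B$ is positive definite on $\fl_i$ for small $\varepsilon>0$. Hence the group $\Delta$ of inner automorphisms of $\fl_i$ preserving $\ipp$ is compact. On the symmetric space of Cartan involutions of $\fl_i$, consider the $\Delta$-invariant function $F=\sum_a\ip{X_a}{X_a}$.

This function is proper. Indeed, fix one Cartan involution $\theta$ and put $|X|^2=-B(X,\theta X)$. Any other is its conjugate by $e^{\ad_Z}$ for some $Z\in\fp_i$. At that point, for positive constants $c,c'$ independent of $Z$,
\[
F+\varepsilon\dim\fd_i\geqslant c\sum_a|e^{\ad_Z}X_a|^2\geqslant c\sum_a|\sinh(\ad_Z)X_a|^2\geqslant c\sum_a|[Z,X_a]|^2\geqslant c'|Z|^2.
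\]
So $F$ attains a minimum on the nonempty fixed point set of $\Delta$. At such a point (i) holds. The gradient of $F$ there is fixed by $\Delta$, hence tangent to the fixed point set, hence zero. This is (ii).
\end{proof}

Fix these decompositions. Put $\fp'=\bigoplus\fp_i$, and let $\fh$ be the sum of $\fz(\fl)$, the compact simple ideals of $\fl$ and the $\fh_i$. Then $\fl=\fh\oplus\fp'$, and $\fk\subset\fh$ by Lemma \ref{choice}(i). Proposition \ref{pcompact} gives
\[
\fh=\fk\oplus\ft\oplus\ff
\]
and an involution $\sigma$ of $\fh$. On $[\fl,\fl]$ we use the auxiliary inner product $(X,Y)=-B(X,\theta Y)$, where $\theta$ is $1$ on $\fh$ and $-1$ on $\fp'$.

\begin{lemma}\label{centre}
We have $\ip{\fk\oplus\ft}{\fp'}=0$.
\end{lemma}

\begin{proof}
We must show that $\ip{C}{\fp_i}=0$ for $C\in\fz(\fh)$. If $C$ is a nonzero element of $\fz(\fh_i)$, this follows from Lemma \ref{choice}(ii), since $[\fp_i,C]=\fp_i$. We may therefore assume that $[C,\fl_i]=0$. On $\fl_i$, write $\ipp=B(P_i\,\cdot,\cdot)$ and $\ip{C}{\cdot}=B(\xi,\cdot)$, with $\xi\in\fl_i$. As $[\fk,C]=0$, equation \eqref{basic} gives $\ip{[X,Y]}{C}=2\ip{[\pi C,X]}{Y}$ for $X,Y\in\fl_i$. In other words, $\ad_\xi=2P_i\ad_{\pi C}$ on $\fl_i$. Since $\ad_{\pi C}$ commutes with $P_i$, so does $\ad_\xi$. Thus $\xi$ acts skew-symmetrically on $\fl_i$, and $\xi\in\fh_i$ by Lemma \ref{choice}(i).
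\end{proof}

\begin{proposition}\label{pinm}
The subspace $\fp'$ is contained in $\fm$.
\end{proposition}

\begin{proof}
Let $E$ be an ideal of $[\fl,\fl]$, $Z\in\fp'$ and $W\in\fk$. On $E$, the operator $\ad_Z$ is $(\cdot,\cdot)$-symmetric and the bilinear form $\ip{\cdot}{[W,\cdot]}$ is skew-symmetric. Hence $\sum_\alpha\ip{[Z,e_\alpha]}{[W,e_\alpha]}=0$, and \eqref{T1} becomes
\begin{equation}\label{T3}
\ip{\Gamma_E(W)-4N_E(W)}{Z}=2\sum_\alpha\ip{[\pi Z,e_\alpha]}{[W,e_\alpha]}.
\end{equation}

We first prove that $\pi\fp'\subset\fz(\fk)$. Let $\fk_1$ be a simple ideal of $\fk$, let $0\ne W\in\fk_1$, and put $E=\fl_i$ and $Z=N_{\fp_i}(W)$. The map $\pi N_{\fp_i}\colon\fk_1\to\fk$ is equivariant, so $\pi Z=cW$ for some $c\in\R$. By \eqref{T2}, $(Z,Z)=-cB_\fk(W,W)$, so $c\geqslant0$. Put $V=\Gamma_{\fl_i}(W)-4N_{\fh_i}(W)\in\fh_i$. Then \eqref{T3} gives
\begin{equation}\label{ineq}
\ip VZ\geqslant4\ip ZZ.
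\end{equation}
For $Y\in\fh_i$ we have $(\Gamma_{\fl_i}(W),Y)=\tr_{\fp_i}(\ad_W\ad_Y)-\tr_{\fh_i}(\ad_W\ad_Y)$. Together with \eqref{T2}, this yields
\begin{equation}\label{V}
(V,Y)=B(W,Y)-2B_\fh(W,Y)+4B_\fk(W,\pi Y).
\end{equation}
Regarded as linear forms in $Y\in\fh$, the three terms on the right vanish on the centralizer of $\fk_1$ in $\fk\oplus\ft$, and the last two vanish on $\ff$. Since $\fk_1$ is a simple ideal of the fixed algebra of $\sigma$, there are two cases.

\smallskip
\noindent{\sf Case I:} $\fk_1$ lies in a $\sigma$-stable simple ideal $\fj$ of $\fh$. Then $B$ and $B_\fh$ are proportional on $\fj\times\fh$, so the first term also vanishes on $\ff$. By simplicity of $\fk_1$, all three terms are multiples of $B(W,Y)$. As $\fj$ either lies in $\fl_i$ or centralizes it, $V\in\R W$. Hence $\ip VZ=0$.

\smallskip
\noindent{\sf Case II:} $\fk_1=\{X+\sigma X:X\in\fj\}$, where $\fj\ne\sigma\fj$ is a simple ideal of $\fh$. Then $B_\fh=2B_\fk$ on $\fk_1$, so the last two terms in \eqref{V} cancel. Thus $-V$ is the component of $W$ in $\fl_i$. If both or neither of $\fj,\sigma\fj$ lie in $\fl_i$, again $\ip VZ=0$.

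Otherwise, we may assume that $\sigma\fj\subset\fl_i$ and $[\fj,\fl_i]=0$. Write $W=w+\sigma w$ with $w\in\fj$, so that $V=w-W$. For $X\in\fj$ we have $\pi X=\frac12(X+\sigma X)$. Hence \eqref{basic}, for $X,Y\in\fj$ and our $Z$, reads
\[
\ip{[X,Y]}{Z}=2\ip{[X,Y]}{Z}+2c\ip{[w,X]}{Y}.
\]
The restriction of $\ipp$ to $\fj$ is $\fk_1$-invariant, hence $\fj$-invariant, and $[\fj,\fj]=\fj$. It follows that $\ip VZ=\ip wZ=-2c\ip ww\leqslant0$.

\smallskip
In both cases \eqref{ineq} forces $Z\in\fk\cap\fp_i=0$. By \eqref{T2}, $B_\fk(\fk_1,\pi\fp_i)=0$. This holds for all $\fk_1$ and $i$, so $\pi\fp'\subset\fz(\fk)$.

Now let $Z\in\fp'$ be arbitrary, and take $W=\pi Z$ and $E=[\fl,\fl]$. Then $N_E(W)=0$ by \eqref{T2}. The element $\Gamma_E(W)$ lies in $\fh$ and centralizes $\fk$, so it lies in $\fk\oplus\ft$. By Lemma \ref{centre} and \eqref{T3}, $[W,\fl]\subset\fk$, and hence $[W,\fl\cap\fm]=0$. On $\fn$, the operators $Z$ and $Z-W$ commute with each other after we replace $Z$ by its component in the centralizer of $\fk$ in $\fp'$. This replacement does not change $W$, because $\pi[\fk,\fp']=0$. Both operators have real eigenvalues, the second by Proposition \ref{pnil}(i). So the skew-symmetric operator $W$ has real eigenvalues on $\fn$, and it vanishes there. Thus $W\in\fz(\fg)=0$.
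\end{proof}

\begin{proposition}\label{orthogonal}
The subspaces $\fh$ and $\fp'$ are orthogonal.
\end{proposition}

\begin{proof}
Fix $i$, and define $\psi\colon\fh\to\fp_i$ by $B(\psi X,Z)=\ip XZ$ for $Z\in\fp_i$. This map is $\fk$-equivariant and vanishes on $\fk\oplus\ft$. By Proposition \ref{pinm} and \eqref{cyclic},
\begin{equation}\label{psi}
\psi[X,Y]+[X,\psi Y]-[Y,\psi X]=0,\qquad X,Y\in\ft\oplus\ff.
\end{equation}

We claim that $\psi[\ft,\ff]=0$. Extend all maps and forms complex linearly. Let $\fb$ be a maximal abelian subalgebra of $\fk\oplus\ft$; it contains $\ft$. It suffices to show that $\psi E=0$ for each $\fb$-weight vector $E\in\ff^{\mathbb C}$ whose weight $\lambda$ is nonzero on $\ft$. By \eqref{psi}, $[T,\psi E]=-\lambda(T)\psi E$ for $T\in\ft$, and $[E,\psi\bar E]=[\bar E,\psi E]$. The two sides of the last equation have $\ft$-weights $2\lambda$ and $-2\lambda$, so both are zero.

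Put $H=[E,\bar E]\in\mathrm i\fb$ and $H'=H-\pi H\in\mathrm i\ft$. If $\beta$ is an invariant inner product on $\fh$, then $\beta(Y,H)=\lambda(Y)\beta(E,\bar E)$ for $Y\in\fb^{\mathbb C}$. Hence $H\neq0$ and $\lambda(H)<0$. Condition \eqref{cyclic} for $(H',E,\bar E)$ gives
\[
2\lambda(H')\ip{E}{\bar E}=-\ip{H'}{H'}\geqslant0.
\]
Therefore $[H,\psi E]=(\lambda(\pi H)-\lambda(H'))\psi E=\mu\,\psi E$, where $\mu=\lambda(H)-2\lambda(H')<0$. On the other hand, $[H,\psi E]=-[\bar E,[E,\psi E]]$, so
\[
\mu B(\psi E,\psi\bar E)=B([E,\psi E],[\bar E,\psi\bar E])\geqslant0.
\]
Since $B$ is positive definite on $\fp_i$, we get $\psi E=0$, as claimed.

By \eqref{psi}, we now also have $[\ft,\psi\ff]=0$. It follows that
\[
\psi[X,Y]=[X,\psi Y]-[Y,\psi X],\qquad X,Y\in\fh.
\]
Indeed, for $X\in\fk$ this is equivariance, while for $X\in\ft$, and for $X,Y\in\ff$, both sides vanish. So $\psi$ is a cocycle. The Casimir operator of $(\fh,\beta)$ is invertible on $\fp_i$, and hence $H^1(\fh,\fp_i)=0$. Thus $\psi X=[X,A]$ for some $A\in\fp_i$. Lemma \ref{choice}(ii) with $Z=A$ gives $\sum_aB([X_a,A],[X_a,A])=0$. So $[\fd_i,A]=0$, and $A=0$.
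\end{proof}

\section{Classification in arbitrary dimension}\label{classification}

\begin{proposition}\label{reduced}
Every reduced cyclic triple is an extension of a standard triple by admissible pairs $(\chi_s,W_s)$ with all $\chi_s\ne0$.
\end{proposition}

\begin{proof}
By Section \ref{cartan}, $\fl\cap\fm=\ft\oplus\ff\oplus\fp'$ is an orthogonal sum. We construct in turn the subspaces $\fq$ and $\fp$, the form $b$ and the operator $\Lambda$.

\smallskip
\noindent{\sf Step 1:} \emph{The subspaces $\fq$ and $\fp$.} Let $\fs$ be the kernel of the action of $\fl$ on $\fn$. It is a semisimple ideal, because $\fz(\fg)=0$, so it is $\theta$-stable. On $\fn$, the algebra $\fk$ acts skew-symmetrically and $\fl\cap\fm$ acts symmetrically. Hence $\pi\fs\subset\fs$ and
\begin{equation}\label{ins}
[\fl\cap\fm,\fl\cap\fm]_\fm\subset\fs.
\end{equation}
The elements of $\ff\subset[\fh,\fh]$ have imaginary eigenvalues on $\fn$, so $\ff\subset\fs$. Put $\ft'=\ft\cap\fs$, and let $\fa$ be the orthogonal complement of $\ft'$ in $\ft$. Then $\fs=(\fs\cap\fk)\oplus\ft'\oplus\ff\oplus(\fs\cap\fp')$ is orthogonal to $\fa$. By \eqref{ins} and $[\fk,\fa]=0$, we get $\fa\perp[\fl,\fl]$. So, by \eqref{cyclic}, each $A\in\fa$ acts symmetrically on the invariant subspace $\fl\cap\fm$. It also has imaginary eigenvalues on $\fl$, as $A\in\fh$. Thus $\fa\subset\fz(\fl)$. We put
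\[
\fq=\ft'\oplus\ff,\qquad\fp=\fp'\oplus\fa.
\]

\noindent{\sf Step 2:} \emph{The bracket relations.} On $\fp'$, write $\ipp=B(P\,\cdot,\cdot)$. The operator $P$ is positive and commutes with $\fk$. For $X\in\fq$, define $\zeta X\in\bigoplus\fh_i$ by $-B(\zeta X,Y)=\ip XY$ for all $Y\in\bigoplus\fh_i$. With braces denoting the anticommutator, \eqref{cyclic} on $\fq\times\fp'\times\fp'$ says that
\begin{equation}\label{anti}
\{P,X\}=\zeta X\quad\text{on }\fp',\qquad X\in\fq.
\end{equation}
Let $P_0$ be the average of $P$ under conjugation by the closure of $\exp(\ad\fz(\fh))$ in $O(\fp',B)$. Then $P_0$ commutes with $\fk+\fz(\fh)=\fk\oplus\ft$ and also satisfies \eqref{anti}. Hence $P-P_0$ commutes with $\fk$ and anticommutes with $\fq$.

An element of $\ft'$ acts on $\fh$ as an element of $\fk$ does, and it acts trivially on $\fn$. If it commutes with $P$, it therefore lies in $\fe$. Since the triple is reduced,
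\begin{equation}\label{red}
T\in\ft',\quad TP=PT\quad\Longrightarrow\quad T=0.
\end{equation}
For $X,Y\in\ff$, the element $T=[X,Y]-\pi[X,Y]$ lies in $\ft'$ by \eqref{ins}. It commutes with $P_0$ and with $P-P_0$, so $T=0$. Thus $[\ff,\ff]\subset\fk$, and \eqref{cyclic} on $\ft\times\ff\times\ff$ gives $[\ft,\ff]=0$. Consequently $\ft\subset\fz(\fh)$ and $\ft'\subset\bigoplus\fz(\fh_i)$, and the bracket relations in (S1) hold.

If $C\in\fz(\fl)$, write $C=\pi C+A+T$ with $A\in\fa$ and $T\in\ft'$. Then $T=0$ by \eqref{red}. So $\fz(\fl)=\fa\oplus(\fz(\fl)\cap\fk)$. Since $\fa\perp[\fl,\fl]$, a dimension count gives
\begin{equation}\label{kq}
\fk\oplus\fq=(\fh\cap[\fl,\fl])\oplus(\fz(\fl)\cap\fk).
\end{equation}

\noindent{\sf Step 3:} \emph{For each $i$ there is $a_i>0$ such that $\zeta X=2a_iX$ on $\fp_i$, for all $X\in\fq$.} Let $T\in\ft'$. As $[\fh,\fh]\subset\fk\oplus\ff$ is orthogonal to $T$, we have $\zeta T\in\fz(\fh)$. Also $\zeta T=2P_0T$ on $\fp'$. If some $T$ acts nontrivially on $\fp_i$, then it is invertible there and $\zeta T$ acts as a multiple of it. So $P_0$ is a scalar $a_i>0$ on $\fp_i$, and the assertion follows from \eqref{anti} for $P_0$.

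Otherwise, $\ft'$ and $\zeta\ft'$ act trivially on $\fp_i$, and only $X\in\ff$ has to be considered. Let $X_\fj$ denote the component of $X$ in a simple ideal $\fj$ of $\fh_i$. By Proposition \ref{pcompact}(iii), $\zeta X=\sum_\fj d_\fj X_\fj$ on $\fp_i$, with constants $d_\fj>0$. For $X,Y\in\ff$, equation \eqref{anti} gives $\{X,\zeta Y\}-\{Y,\zeta X\}=[[X,Y],P]=0$. That is,
\[
\sum_{\{\fj,\fj'\}}(d_{\fj'}-d_\fj)(X_\fj Y_{\fj'}-Y_\fj X_{\fj'})=0\quad\text{on }\fp_i,
\]
where the sum runs over unordered pairs of distinct simple ideals of $\fh_i$. The $\fh_i$-modules $\fj\otimes\fj'$ are irreducible and pairwise inequivalent. Composition maps each of them equivariantly to $\operatorname{End}(\fp_i)$, and this map is nonzero because $[\fj',\fp_i]=\fp_i$. Therefore
\[
(d_{\fj'}-d_\fj)(X_\fj\otimes Y_{\fj'}-Y_\fj\otimes X_{\fj'})=0
\]
for each pair. If $\ff$ projects nontrivially to both $\fj$ and $\fj'$, choose linearly independent $X\in\ff\cap(\fj+\sigma\fj)$ and $Y\in\ff\cap(\fj'+\sigma\fj')$. The second factor is then nonzero, so $d_\fj=d_{\fj'}$. Let $2a_i$ be the common value of $d_\fj$ over the ideals to which $\ff$ projects nontrivially, or any positive number if there are none.

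\smallskip
\noindent{\sf Step 4:} \emph{The form $b$ and the operator $\Lambda$.} Let $b$ be the orthogonal sum of the following forms: $a_iB$ on each $\fl_i$; $\frac12c_\fj B$ on each compact simple ideal $\fj$ of $\fl$; $\ipp$ on $\fa$; and any negative definite form on $\fz(\fl)\cap\fk$. It is invariant and positive definite on $\fp$. By \eqref{kq}, it is negative definite on $\fk\oplus\fq$, and $b(\fk\oplus\fq,\fp)=0$. Moreover,
\[
\ip XY=-2b(X,Y),\qquad X\in\fq,\quad Y\in\fk\oplus\fq.
\]
For $Y\in\fh_i$ this is Step 3. For $Y$ in a compact simple ideal, it is Proposition \ref{pcompact}(iii) if $X\in\ff$, and both sides vanish if $X\in\ft'$. Both sides also vanish for $Y\in\fz(\fl)\cap\fk$. In particular $b(\fq,\fk)=0$, and (S1) holds.

Define $\Lambda$ by $\ipp=b((1+\Lambda)\,\cdot,\cdot)$ on $\fp$. Then $\Lambda=0$ on $\fa$, and $\Lambda=a^{-1}(P-a)$ on $\fp'$, where $a$ is multiplication by $a_i$ on $\fp_i$. So (S2) follows from \eqref{anti} and Step 3. Condition (S3) follows from Proposition \ref{pnil} and $\fq\subset\fs$. Finally, Proposition \ref{pnil}(iii) shows that the brackets of $\fg$, the complement $\fm$ and the inner product are as in Definition \ref{extension}. The pairs $(\chi_s,W_s)$ are admissible by the Jacobi identity and Lemma \ref{cocycle}.
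\end{proof}

\begin{theorem}\label{main}
Let $(M,g)$ be a connected, simply-connected and complete Riemannian manifold of any dimension.

\smallskip
{\bf(A)} $(M,g)$ is a cyclic homogeneous Riemannian manifold if and only if it is isometric to the manifold $G/K$ associated with an extension of a standard triple {\rm(}Definitions {\rm\ref{standard}} and {\rm\ref{extension})} for which $K$ is closed.

\smallskip
{\bf(B)} $(M,g)$ is traceless cyclic if and only if this extension can be chosen to satisfy \eqref{traceless}.

\smallskip
\noindent Moreover, every homogeneous structure of type $\mathcal S_1\oplus\mathcal S_2$ on $(M,g)$ is defined by the reductive decomposition of such an extension.
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{sufficient}. For the converse, recall that a homogeneous structure of type $\mathcal S_1\oplus\mathcal S_2$ on $M$ comes from an expression $M=G/K$, with $G$ and $K$ connected, and an effective cyclic triple $(\fg,\fk,\fm)$ (see \cite{TV} and \cite[Section 4]{GGO}).

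Let $(\bar\fg,\bar\fk,\bar\fm)$ be the reduced triple of Proposition \ref{reduction}, and let $X\mapsto\bar X$ be the quotient map. By Proposition \ref{reduced}, this triple is the extension of a standard triple $(\fg_0,\bar\fk,\fm_0)$ by pairs $(\chi_s,W_s)$, $1\leqslant s\leqslant r$. Choose an orthonormal basis $T_{r+1},\dots,T_d$ of $\fe$, and put $W_t=-\bar T_t\in\fz(\bar\fk)$ for $t>r$. By \eqref{killing},
\begin{equation}\label{exact}
2\omega_{W_t}(\bar X,\bar Y)=\ip{[X,Y]}{T_t},\qquad X,Y\in\fg.
\end{equation}
So $\omega_{W_t}$ is a closed two-form on $\bar\fg$. As $W_t$ centralizes $Z_1,\dots,Z_r$, it is the pullback of the form $\omega_{W_t}$ on the quotient $\fg_0$ of $\bar\fg$. By Lemma \ref{cocycle}, $(0,W_t)$ is admissible. Let $(\hat\fg,\bar\fk,\hat\fm)$ be the extension of the standard triple by all $d$ pairs. By \eqref{exact},
\[
\iota\colon\fg\to\hat\fg,\qquad\iota(X)=\bar X+\sum_{t>r}\ip{X}{T_t}Z_t,
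\]
is a homomorphism. It sends $T_t$ to $Z_t-W_t$, so it maps $\fm$ isometrically onto $\hat\fm$.

The group $G\times\fe$ acts isometrically on $M$ by $(x,T)\cdot yK=xy\exp(T)K$. The map $\fg\oplus\fe\to\hat\fg$ equal to $\iota$ on $\fg$ and sending $(0,T_t)$ to $Z_t$ is a surjective homomorphism. The preimage of $\bar\fk$ is $\{(X,T):X+T\in\fk\}$, which is the isotropy algebra. In particular, the kernel is an ideal contained in the isotropy algebra, and so it acts trivially on $M$. Hence the simply-connected group of $\hat\fg$ acts transitively and isometrically on $M$, with isotropy algebra $\bar\fk$. The isotropy group is closed, and it is connected because $M$ is simply-connected.

Thus $M$ is the manifold associated with $(\hat\fg,\bar\fk,\hat\fm)$. Since $\iota(\fm)=\hat\fm$, the two triples define the same homogeneous structure. This structure is of type $\mathcal S_2$ exactly when $\hat\fg$ is unimodular \cite[Proposition 3.1]{GGO}, which proves (B).
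\end{proof}

\begin{remark}
A manifold may carry several cyclic homogeneous structures, so different data may give isometric manifolds. We do not determine all such coincidences.
\end{remark}

\begin{corollary}\label{natred}
Let $(M=G/K,g)$ be cyclic with respect to $G$, and suppose that $\ad_X$ has only imaginary eigenvalues for every $X\in\fg$. Then the universal covering of $M$ is associated with an extension of a standard triple with $\fp=0$, and it is naturally reductive. This applies to every compact cyclic homogeneous Riemannian manifold and to every cyclic nilmanifold.
\end{corollary}

\begin{proof}
The hypothesis passes to the quotient $\bar\fg$, which has trivial centre. The elements of $\fp$ are diagonalizable over $\R$ on $\bar\fg$. Hence $\fp=0$, all $\chi_s$ vanish, and $[\fm_0,\fm_0]\subset\bar\fk$ in $\fg_0$. Consider the invariant complement $\fm_0\oplus\sum_s\R Y_s$ in $\hat\fg$, where $Y_s=Z_s+2W_s$. The $Y_s$ commute and preserve $\fm_0$. For $X,X'\in\fm_0$ we have $[X,X']\perp\fm_0$ and
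\[
\ip{[X,X']}{Y_s}=2\omega_{W_s}(X,X')=\ip{[Y_s,X]}{X'}.
\]
So $\ip{[\cdot,\cdot]}{\cdot}$ is alternating on this complement.

If $M$ is compact, its isometry algebra is compact. If $M$ is a nilmanifold, its isometry algebra is the semidirect sum of a nilpotent ideal and an algebra of skew-symmetric derivations \cite{Wil}. In both cases the hypothesis holds for every subalgebra.
\end{proof}

\section{Classification in dimension five}\label{five}

The factors of the products in the next theorem are described in \cite[Section 7]{GGO}. The groups in (1) already appear in \cite{ABBEL}.

\begin{theorem}\label{dimfive}
A connected, simply-connected, five-dimensional Riemannian manifold is cyclic homogeneous if and only if it is a symmetric space, a Riemannian product of cyclic homogeneous manifolds of lower dimension, or the universal covering of one of the following spaces:

\smallskip
{\bf(1)} An orthogonal semidirect product $\R^k\ltimes\R^{5-k}$, $k=1,2$, where $\R^k$ acts by diagonal matrices.

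\smallskip
{\bf(2)} The orthogonal semidirect product $\R\ltimes(H_3\times\R)$ defined by a derivation $\mathrm{diag}(\alpha,\alpha,2\alpha,\beta)$, where $H_3$ has any left-invariant metric.

\smallskip
{\bf(3)} $(SL(2,\R)\ltimes\R^3)/SO(2)$, for the adjoint representation, or $(GL^+(2,\R)\ltimes\R^2)/SO(2)$, with the metric of a standard triple having $\fq=0$ and $\Lambda=0$.

\smallskip
{\bf(4)} $SO_0(3,1)/SO(2)$ or $SO_0(2,2)/SO(2)$, where $SO(2)$ rotates the plane $\R^2$ spanned by $e_1,e_2$. The metric is positive definite and is the orthogonal sum of $\lambda_1B$, $\lambda_2B$, $\lambda_3B$ on $\R^2\wedge e_3$, $\R^2\wedge e_4$, $\R\,e_3\wedge e_4$, where $\lambda_1+\lambda_2+\lambda_3=0$.

\smallskip
{\bf(5)} The manifold associated with an extension by one pair $(0,W)$, with $K$ closed, of a standard triple for one of the following spaces: $\mathbb CP^2$, $\mathbb CH^2$, a product of two surfaces of constant curvature, or $(SL(2,\R)\ltimes\R^2)/SO(2)$.
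\end{theorem}

\begin{proof}
Symmetric spaces and products of cyclic spaces are cyclic, and (1)--(5) are cyclic by Proposition \ref{sufficient}.

Say that a cyclic triple \emph{splits} if $\fm$ is the orthogonal sum of two nonzero, commuting, $\fk$-invariant subspaces $\fm_1,\fm_2$. By \eqref{cyclic}, each $\fk\oplus\fm_j$ is then a subalgebra. The homogeneous structure is $S_{XYZ}=\ip{[Y,Z]}{X}$, so $\fm_1$ and $\fm_2$ define parallel distributions. By de Rham's theorem, the manifold is then a product of cyclic ones.

We first find the reduced triples with $\dim\fm\leqslant5$ and $[\fm,\fm]\not\subset\fk$ which do not split. We use the notation of Proposition \ref{reduced}. The only $\fl_i$ with $\dim\fp_i\leqslant4$ are $\mathfrak{sl}(2,\R)$, $\mathfrak{so}(3,1)$, $\mathfrak{so}(4,1)$ and $\mathfrak{su}(2,1)$.

\smallskip
\noindent{\sf Case I:} $\ff\ne0$. Then $[\ff,\fp]\ne0$, since otherwise $\ff$ would split off or be all of $\fm$. As $\dim\ff\geqslant2$ and $\ff\subset[\fh,\fh]$, we must have $\fl_1=\mathfrak{so}(3,1)$, $\dim\ff=2$ and $\fm=\ff\oplus\fp_1$. The ideal $\ff+[\ff,\ff]$ of $\fh$ is then $\fh_1$, so $\fg=\fl_1$ by effectiveness. By (S2), $\Lambda$ acts by opposite scalars on the two irreducible summands of $\fp_1$. This is the first space in (4).

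\smallskip
\noindent{\sf Case II:} $\ff=0$ and $\ft'\ne0$. The ideals $\fl_i$ not centralized by $\ft'$ lie in $\fs$, and $\Lambda$ preserves $[\ft',\fp]$. Since the triple does not split, $\fm=\ft'\oplus[\ft',\fp]$, and $\fg$ is the sum of those ideals. So $\fg$ is $\mathfrak{sl}(2,\R)$, $\mathfrak{su}(2,1)$ or $\mathfrak{sl}(2,\R)^2$. In the first case $\fk=0$.

In the other two cases, $\dim\ft'=1$ and $\fk$ acts irreducibly on each $\fp_i$. The diagonal blocks of $\Lambda$ are then scalars anticommuting with $\ft'$, so they vanish. But $\Lambda\ne0$ by \eqref{red}. Hence $\fg=\mathfrak{sl}(2,\R)^2=\mathfrak{so}(2,2)$, and $\fp_1\cong\fp_2$ as $\fk$-modules. On $\fp=\R^2\otimes\R^2$, condition (S2) gives $\Lambda=1\otimes D$ with $D$ symmetric and traceless. Diagonalizing $D$, we get the second space in (4).

\smallskip
\noindent{\sf Case III:} $\fq=0$. Then $\Lambda$ is a scalar on each $\fp_i$ and can be absorbed into $b$. Each $\fl_i$ acts nontrivially on $\fu$, since otherwise $\fp_i$ would split off or be all of $\fm$. If $\fp'\ne0$, it follows that $\fl_1=\mathfrak{sl}(2,\R)$ and that $[\fl_1,\fu]$ is irreducible of dimension $2$ or $3$. At most one dimension remains. It cannot belong to $\fu$, as $\fz(\fg)=0$, nor come from a $Z_s$, as that requires $\fa\neq0$. So we obtain $(SL(2,\R)\ltimes\R^2)/SO(2)$ or a space in (3).

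If $\fp'=0$, then $\fp=\fa$ acts faithfully on $\fu$ by commuting symmetric operators. When $\fn$ is abelian, $\fm=\fa\ltimes\fu$ with $[\fa,\fu]=\fu$, which gives (1) in dimension five. Otherwise $\dim\fu\leqslant3$. The $W_s$ are independent commuting skew-symmetric operators on $\fu$, so there is exactly one. By (E1), $\fa$ acts as $\chi_1/2$ on the plane $[W_1,\fu]$. Faithfulness and $\dim\fm\leqslant5$ give $\dim\fa=1$, and we obtain $\R\ltimes H_3$ or (2).

\smallskip
Now consider a five-dimensional effective cyclic triple which does not split. If $\fe=0$, it is symmetric or belongs to (1)--(4). Suppose that $\fe\ne0$. The abelian algebra $\fe$ acts faithfully on $\bar\fm$, since its kernel would split off. So $2\dim\fe\leqslant5-\dim\fe$, and $\dim\fe=1$. Let $(0,W)$ be the corresponding pair in the proof of Theorem \ref{main}.

Split $\bar\fm$ as far as possible. Each summand gives a reduced triple once it is made effective. The element $W$ acts nontrivially on each summand, since otherwise that summand would split off from $\fm$. This excludes $\mathfrak{sl}(2,\R)$ with trivial isotropy. It also excludes $\fa\ltimes\fu$ and $\R\ltimes H_3$, because there $W$ commutes with $\fa$ and, by (E1), anticommutes with it on $\fu=[\fa,\fu]$. The remaining possibilities are $(SL(2,\R)\ltimes\R^2)/SO(2)$ and symmetric summands with irreducible isotropy. On each of the latter, a multiple of $W$ is an invariant complex structure. This gives (5).
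\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBEL} F.-E.~Abid, S.~Benayadi, M.~Boucetta, H.~El Ouali and H.~Lebzioui, \emph{Cyclic Riemannian Lie groups: description and curvatures}, arXiv:2504.16759.

\bibitem{Bie} L.~Bieszk, \emph{Classification of five-dimensional Lie algebras of class $\mathcal T_2$}, Demonstratio Math. \textbf{30} (1997), 403--424.

\bibitem{GGOgroups} P.~M.~Gadea, J.~C.~Gonz\'alez-D\'avila and J.~A.~Oubi\~na, \emph{Cyclic metric Lie groups}, Monatsh. Math. \textbf{176} (2015), 219--239.

\bibitem{GGO} P.~M.~Gadea, J.~C.~Gonz\'alez-D\'avila and J.~A.~Oubi\~na, \emph{Cyclic homogeneous Riemannian manifolds}, arXiv:1407.5542.

\bibitem{GGOspin} P.~M.~Gadea, J.~C.~Gonz\'alez-D\'avila and J.~A.~Oubi\~na, \emph{Homogeneous spin Riemannian manifolds with the simplest Dirac operator}, arXiv:1504.05925.

\bibitem{Gor} C.~S.~Gordon, \emph{Naturally reductive homogeneous Riemannian manifolds}, Canad. J. Math. \textbf{37} (1985), 467--487.

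\bibitem{Hel} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, New York, 1978.

\bibitem{KT} O.~Kowalski and F.~Tricerri, \emph{Riemannian manifolds of dimension $n\leq4$ admitting a homogeneous structure of class $\mathcal T_2$}, Conf. Sem. Mat. Univ. Bari \textbf{222} (1987).

\bibitem{Sto} R.~Storm, \emph{Structure theory of naturally reductive spaces}, arXiv:1810.02616.

\bibitem{TV} F.~Tricerri and L.~Vanhecke, \emph{Homogeneous Structures on Riemannian Manifolds}, London Math. Soc. Lecture Note Ser. \textbf{83}, Cambridge Univ. Press, 1983.

\bibitem{WYZ} H.~Wang, Z.~Yan and S.~Zhang, \emph{Cyclic Riemannian nilmanifolds are naturally reductive}, arXiv:2609.16457.

\bibitem{Wil} E.~N.~Wilson, \emph{Isometry groups on homogeneous nilmanifolds}, Geom. Dedicata \textbf{12} (1982), 337--346.

\end{thebibliography}

\end{document}
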